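\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\begin{center}
\LARGE Order of vanishing and special values of the $L$-functions attached to quasi-elliptic matrices.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\tableofcontents

\section{Introduction}

Throughout, $F$ is a totally real number field of degree $n$ and of arbitrary class number, $\mc O_F$ is its ring of integers and $R_F$ its regulator. The real embeddings of $F$ send an element $A$ of $\Gamma:=SL_2(\mc O_F)/\{\pm1\}$ to an $n$-tuple $(A_k)$ of isometries of the upper half-plane $\mc H$. Following Charollois [Ch], we call $A$ \emph{quasi-elliptic} when $A_1$ is hyperbolic and the other components are elliptic. Such a matrix gives rise to a partial Hecke $L$-function $L_A(s)$ of a quadratic extension of $F$. In class number one, Theorem 6 of [Ch] states that $L_A$ vanishes to order \emph{at least} $n-1$ at $s=0$ and that
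\begin{equation}\label{main}
L_A^{(n-1)}(0)=(n-1)!\,\Psi(A),
\end{equation}
where the class invariant $\Psi(A)$ comes from a special value of a generalised Dedekind sum. In general we take (\ref{main}) as the definition of $\Psi(A)$.

This theorem leaves two questions open. Is $n-1$ the true order of vanishing? Which values does $\Psi(A)$ take? For $n\geq2$, we show that the order is exactly $n-1$ outside a very thin set of conjugacy classes, and we determine the distribution of $\Psi(A)$ with a power saving.

\smallskip
It is useful to have the case $F=\mb Q$ in mind. There, $6\Psi$ is the integer-valued Rademacher symbol, and (\ref{main}) goes back to Meyer and Atiyah (see [At]). Order the classes by their norm $N(A)=e^{\ell(A)}$, where $\ell(A)$ is the translation length of $A_1$. Sarnak [Sa] and Mozzochi [Mo] proved that $\Psi(A)/\ell(A)$ follows a Cauchy law. They also found that the number of primitive classes with $N(A)\leq X$ and $\Psi(A)=0$ is asymptotic to $X/(3\ln^2X)$, out of a total of about $X/\ln X$. Extra vanishing is therefore quite common over $\mb Q$. Related Cauchy laws had been obtained by Vardi [Var] and by Guivarc'h and Le Jan [G-LJ], and other Fuchsian groups are treated by Burrin and von Essen [B-vE].

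\smallskip
The situation changes as soon as $n\geq2$. Put $\sigma_F:=2^{n-2}R_F/\pi$. Our main result, Theorem \ref{thlaw}, provides an absolute constant $c>0$ such that, \emph{uniformly for all intervals} $I\subset\mb R$, the number of primitive quasi-elliptic classes with $N(A)\leq X$ and $\Psi(A)\in I$ is
$$
\frac{2^{n-1}\sigma_F}{\pi}\int_2^X\!\!\int_I\frac{dy\,dx}{y^2+\sigma_F^2\ln^2x}+O_F\big(X^{1-c/n}\big).
$$
The rotation angles of $A_2,\dots,A_n$ may be prescribed at the same time. With $I=\mb R$ one finds about $2^{n-1}X/\ln X$ classes. With $I=\{0\}$ one obtains the sharp form of Charollois' theorem,
$$
\operatorname{ord}_{s=0}L_A(s)=n-1,
$$
for all but $O_F(X^{1-c/n})$ of them (Corollary \ref{cororder}). It also follows that the numbers $L_A^{(n-1)}(0)$ are dense in $\mb R$. No conjecture is assumed. A power of $X$ is unavoidable in the bound for the exceptions, since for suitable fields there are $\gg X^{1/4}/\ln X$ of them (Proposition \ref{propex}).

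\smallskip
The proof has three steps. We first write $\Psi(A)$ as a period of the function occurring in Asai's limit formula [As]. This step is not new: it is Hecke's method as used in [Ch], and much more general integral formulas are due to Yamamoto [Ya] and Bekki [Be].

We then use this function to twist the action of the first factor of $PSL_2(\mb R)^n$ on $L^2(\Gamma\bs PSL_2(\mb R)^n)$. The result is a family of unitary representations $\pi_t$, $t\in\mb R$, which replace the multiplier systems of [Var] and [Sa]. As in those papers, the lowest eigenfunction for small $t$ comes from a real power of the $\eta$ function. The new point is Theorem \ref{thgap}: away from $t=0$, the $\pi_t$ have a spectral gap which depends neither on $t$ nor on $F$. This fails over $\mb Q$, where the family is periodic. We deduce it from the untwisted gap by multiplying an almost invariant vector by the conjugate of a small translate in the second factor. Transferring a gap to twisted representations through such products is an idea familiar from random walks; see Bekka and Guivarc'h [B-G] and, for uniformity in the frequency, Lindenstrauss and Varj\'u [L-V].

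The last step is a truncated trace formula. When $I=\mb R$ it gives a prime geodesic theorem of a known kind, proved by Kelmer [Ke] for cocompact lattices (together with the law of the angles) and by Gon [Go] for Hilbert modular surfaces.

We close by explaining the relation with Stark's conjecture, and what remains unproved.

\section{The invariant $\Psi(A)$ as a period.}

From now on $n\geq2$. We write $G_1=PSL_2(\mb R)$, $G'=G_1^{n-1}$, $G=G_1\times G'$ and $\mc X=\Gamma\bs G$. Functions on $\Gamma\bs\mc H^n$ are viewed as functions of $x\in\mc X$ through $z=x\cdot(i,\dots,i)$, and derivatives are taken along left-invariant vector fields. In the Lie algebra of the first factor we use the basis
$$
W_0=\tfrac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
W_1=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
W_2=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$
for which
\begin{equation}\label{brackets}
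[W_1,W_2]=-W_0,\qquad[W_0,W_1]=W_2,\qquad[W_0,W_2]=-W_1.
\end{equation}
We put $k_\theta=\exp(\theta W_0)$ and $a_u=\exp(uW_2)$, both in $G_1$ and in its universal cover $\widetilde G_1$. Implied constants may depend on $F$, except in Section \ref{secgap}.

\subsection{The function $H$, analogue of $\ln(y|\eta|^4)$.}

Let $y_k=\Ima z_k$ and $Y=y_1\cdots y_n$. Reduction theory ([Si, Ch.~III]) provides a Siegel set
$$\mf S=\{z\in\mc H^n:\ \Reel z_k\ll1,\ y_k\asymp Y^{1/n},\ Y\gg1\}$$
and finitely many $\xi\in SL_2(F)$ such that the sets $\xi\mf S$ cover $\Gamma\bs\mc H^n$. For each $\xi$ we may assume that $\mc O_F^2\,\xi=\mf a\oplus\mf a^{-1}$ for some fractional ideal $\mf a$. We measure the height by
$$
w(z):=\max\Big(1,\ \max_{(\mu,\nu)\in\mc O_F^2\setminus\{0\}}\ \prod_{k=1}^n\frac{y_k}{|\mu_kz_k+\nu_k|^2}\Big).
$$
The function $\ln w$ is $\Gamma$-invariant and $1$-Lipschitz in each variable for the hyperbolic distance $d$, and $w(\xi z)\asymp Y$ on $\mf S$. Hence $\{w\geq R\}$ has volume $O(1/R)$, and the injectivity radius of $\mc X$ at $x$ is $\gg1/w(x)$.

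Let $U_F$ be the unit group of $F$. The Eisenstein series
$$
E_F(z,s):=\sideset{}{'}\sum_{(\mu,\nu)\in\mc O_F^2/U_F}\ \prod_{k=1}^n\frac{y_k^s}{|\mu_kz_k+\nu_k|^{2s}}\qquad(\Reel s>1),
$$
where the prime excludes the zero term, has a meromorphic continuation. We need Asai's limit formula in the following form, in which $\Delta_k$ is the hyperbolic Laplacian in the variable $z_k$.

\begin{prop}\label{propH}
Near $s=0$ one has
$$E_F(z,s)=-2^{n-2}R_F\,s^{n-1}\big(1+sH(z)+O(s^2)\big),$$
where $H$ is real, smooth and $\Gamma$-invariant, and $\Delta_kH=-1$ for every $k$. Moreover
\begin{equation}\label{cusp}
H(\xi z)=-\alpha_\xi Y+\ln Y+H_\xi(z),
\end{equation}
where $\alpha_\xi>0$, and $H_\xi$ and all its derivatives are bounded on every Siegel set. In particular $w\asymp1+|H|$, and every derivative of $H$ is $O(w)$.
\end{prop}

\begin{proof}
Put $\zeta(s,\mf a)=\sum'_{\mu\in\mf a/U_F}|N_{F/\mb Q}(\mu)|^{-s}$. Poisson summation gives the classical expansion
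\begin{align*}
E_F(\xi z,s)=Y^s\zeta(2s,\mf a^{-1})&+\frac{N\mf a}{\sqrt{d_F}}\Big(\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\Gamma(s)}\Big)^nY^{1-s}\zeta(2s-1,\mf a)\\
&+\Gamma(s)^{-n}B_\xi(z,s).
\end{align*}
Here $d_F$ is the discriminant, and $B_\xi$ is a series of products of $K$-Bessel functions, entire in $s$ and rapidly decreasing on Siegel sets together with its derivatives. The functional equation of $\zeta(s,\mf a)$ shows that $\zeta(s,\mf a)\sim-\frac12R_Fs^{n-1}$ at $s=0$ and that $\Gamma(-\frac12)^n\zeta(-1,\mf a)>0$. This yields the expansion at $s=0$ and (\ref{cusp}). Comparing the coefficients of $s^n$ in $\Delta_kE_F=s(s-1)E_F$ gives $\Delta_kH=-1$.
\end{proof}

\subsection{A first count of quasi-elliptic classes.}

Let $A$ be quasi-elliptic. There is an $x_A\in G$ such that
$$x_A^{-1}Ax_A=(a_\ell,k_{\theta_2},\dots,k_{\theta_n}),$$
with $\ell=\ell(A)>0$ and $\theta(A):=(\theta_2,\dots,\theta_n)\in(0,2\pi)^{n-1}$. Let $\omega_c=(\omega_2,\dots,\omega_n)$ be the fixed point of $(A_k)_{k\geq2}$, and let $w(A):=\max_uw(x_Aa_u)$ be the greatest height reached by the associated closed geodesic.

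The centraliser of $A$ in $\Gamma$ fixes $\omega_c$, and acts faithfully and discretely by translations on the axis of $A_1$. It is therefore generated by a matrix $A_0$ of which $A$ is a positive power. We write $\ell_0(A)=\ell(A_0)$, and call $A$ \emph{primitive} if $A=A_0$. Only finitely many integers of $F$ have all their conjugates in $[-3,3]$, so $\ell_0(A)\gg1$. The symbol $\sum_{[A]}$ denotes a sum over all quasi-elliptic conjugacy classes, primitive or not.

\begin{lem}\label{lemcount}
For $T\geq1$,
$$\sum_{[A],\ \ell(A)\leq T}\Big(w(A)^{1/2}+\prod_{k=2}^n\frac1{\sin(\theta_k/2)}\Big)\ll T^ne^T.$$
\end{lem}

\begin{proof}
Let $\mc N(z)$ be the number of quasi-elliptic $A\in\Gamma$ with $d(z_1,A_1z_1)\leq T+2$ and $d(z_k,A_kz_k)\leq1$ for $k\geq2$. We claim that $\mc N(z)\ll T^ne^T$, uniformly in $z$.

A box of volume $v$ in $\mb R^n$, with sides parallel to the axes, contains at most $1+v/N\mf c$ points of a coset of a fractional ideal $\mf c$. Indeed, a box of volume less than $N\mf c$ contains at most one.

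It is enough to bound $\mc N(\xi z)$ for $z\in\mf S$. The matrix $\xi^{-1}A\xi=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has $a,d\in\mc O_F$, $c\in\mf a^2$ and $b\in\mf a^{-2}$. Also $c\neq0$, because $A_2$ is elliptic. With $M_1=M=e^{T/2}$ and $M_k=1$ for $k\geq2$, the distance conditions imply
$$|c_k|y_k+|a_k-c_k\Reel z_k|+|d_k+c_k\Reel z_k|\ll M_k.$$
Given $c$, there are $O(M)$ choices of $d$. The relation $ad-bc=1$ then fixes $a$ modulo $c\mf a^{-2}$, which leaves $O(M/|N_{F/\mb Q}(c)|)$ choices, since $|N_{F/\mb Q}(c)|\ll M$. The possible $c$ satisfy $M^{-1}\ll|c_k|\ll M$. They lie in $O(T^n)$ dyadic boxes, each of which contributes $O(1)$ to $\sum_c|N_{F/\mb Q}(c)|^{-1}$. This proves the claim.

Now let $\mc T_A\subset\langle A_0\rangle\bs\mc H^n$ be the set where $z_1$ is within distance $1$ of the axis of $A_1$ and $d(z_k,A_kz_k)\leq1$ for $k\geq2$. Since $w^{1/2}$ is integrable, unfolding gives
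$$\sum_{[A],\ \ell(A)\leq T}\int_{\mc T_A}w^{1/2}\leq\int_{\Gamma\bs\mc H^n}\mc N\,w^{1/2}\ll T^ne^T.$$
The set $\mc T_A$ contains a region of volume $\gg1$ on which $w\gg w(A)$. Its total volume is $\gg\prod_k\sin(\theta_k/2)^{-1}$, because
$\sinh\frac12d(z_k,A_kz_k)=\sin(\theta_k/2)\sinh d(z_k,\omega_k)$. The lemma follows.
\end{proof}

\subsection{Link between $L_A(s)$ and the function $H$.}

\begin{defi}[Charollois]
Let $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be quasi-elliptic, and let $\omega$ satisfy $(c\omega+d)\omega=a\omega+b$. Put $K=F(\omega)$, $\epsilon=c\omega+d$, $\mc M_\omega=\mc O_F+\omega\mc O_F$ and $U_A=U_F\times\langle\epsilon\rangle$. For $\Reel s>1$,
$$
L_A(s):=\sign(c_1\tr A_1)\sideset{}{'}\sum_{\beta\in\mc M_\omega/U_A}\frac{\sign(\beta_+\beta_-)}{|N_{K/\mb Q}(\beta)|^s},
$$
where $\beta_+$ and $\beta_-$ are the images of $\beta$ under the two real embeddings of $K$.
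\end{defi}

The next statement is the argument of [Ch, Th.~5 and 6]. We repeat it to fix the normalisation, and to show that the class number plays no part.

\begin{prop}\label{propperiod}
The function $L_A$ continues holomorphically to $s=0$, where $L_A(s)=\Psi(A)s^{n-1}+O(s^n)$ with
$$\Psi(A)=\sigma_FP(A),\qquad P(A):=\int_0^{\ell(A)}W_1H(x_Aa_u)\,du.$$
\end{prop}

\begin{proof}
Label the real embeddings so that $\omega_+$ is the attracting fixed point of $A_1$. Then $\sign(\omega_+-\omega_-)=\sign(c_1\tr A_1)$. For $\beta=\mu\omega+\nu$, let $(p,q)$ be the product of the row $(\mu_1,\nu_1)$ by the first component of $x_A$. This component sends $\infty$ and $0$ to $\omega_+$ and $\omega_-$. So $p$ and $q$ are fixed multiples of $\beta_+$ and $\beta_-$, and $pq=\beta_+\beta_-/(\omega_+-\omega_-)$. For $\Reel s>1$ we have
$$
W_1E_F(x_Aa_u,s)=-2s\sideset{}{'}\sum_{\beta\in\mc M_\omega/U_F}\frac{pq\,e^{(s+1)u}}{(p^2e^{2u}+q^2)^{s+1}}\prod_{k=2}^n\frac{(\Ima\omega_k)^s}{|\mu_k\omega_k+\nu_k|^{2s}}.
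$$
Multiplying $\beta$ by $\epsilon$ has the same effect as translating $u$ by $\pm\ell$. The integral over $[0,\ell]$ thus unfolds to a beta integral, and
$$
\int_0^\ell W_1E_F(x_Aa_u,s)\,du=-\frac{\Gamma(\frac{s+1}2)^2}{\Gamma(s)}\Big(|\omega_+-\omega_-|\prod_{k=2}^n\Ima\omega_k\Big)^sL_A(s).
$$
By Proposition \ref{propH}, the left side is $-2^{n-2}R_FP(A)s^n+O(s^{n+1})$ near $0$. The factor in front of $L_A(s)$ is $-\pi s+O(s^2)$.
\end{proof}

\section{Spectral gap for the twisted representations.}\label{secgap}

In this section $\mc X$ carries its invariant probability measure, $\|\cdot\|$ is the $L^2$ norm, and \emph{implied constants are absolute} unless a subscript indicates otherwise. For $m\in\mb Z$, let $\mc V_m\subset L^2(\mc X)$ be the space of functions such that $\phi(xk_\theta)=e^{-im\theta}\phi(x)$, with $k_\theta$ in the first factor. Nothing is imposed in the other factors. We write $\mc V_m^c=\mc V_m\cap C_c^\infty(\mc X)$ and $\nabla=(W_1,W_2)$.

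The arithmetic input is the following inequality.

\begin{theo}[Gelbart--Jacquet]\label{thGJ}
If $\psi\in\mc V_0$ and $\nabla\psi\in L^2$, then
$$\Big\|\psi-\int_{\mc X}\psi\Big\|^2\leq\frac{16}3\|\nabla\psi\|^2.$$
\end{theo}

On the cuspidal spectrum, this is the bound $\lambda\geq3/16$ at a real place of a number field, which follows from [G-J] (see [B-B] for a stronger bound). The continuous spectrum is tempered, and the residual spectrum consists of the constants.

\subsection{The representations $\pi_t$.}

For a real smooth function $V$ on $\mc X$ with $W_0V=0$, put
$$
\nabla^V:=\big(W_1-i(W_2V),\ W_2+i(W_1V)\big),\qquad\partial^V_\pm:=\nabla_1^V\pm i\nabla_2^V.
$$
These operators obey the rules
\begin{equation}\label{leibniz}
\nabla^{V+V'}(\phi\phi')=\phi'\nabla^V\phi+\phi\nabla^{V'}\phi',\qquad
\nabla^{-V}\bar\phi=\overline{\nabla^V\phi},\qquad
\partial_\pm^Ve^{\pm V}=0.
\end{equation}

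Consider the $1$-form along the $G_1$-orbits which takes the values $1$, $-W_2H$, $W_1H$ on $W_0$, $W_1$, $W_2$. It is closed, by (\ref{brackets}) and the identities $W_0H=0$ and $(W_1^2+W_2^2)H=-1$. For $g\in\widetilde G_1$, let $S(x,g)$ be its integral along the image under $h\mapsto xh$ of a path from $1$ to $g$. Then $S(x,gg')=S(x,g)+S(xg,g')$ and
\begin{equation}\label{cocycle}
S(x,k_\theta a_rk_{\theta'})=\theta+\theta'+\int_0^rW_1H(xk_\theta a_u)\,du.
\end{equation}
This cocycle plays the part of the generalised Rademacher function of [Ch].

\begin{defi}
For $t\in\mb R$, the unitary representation $\pi_t$ of $\widetilde G_1$ on $L^2(\mc X)$ is
$$(\pi_t(g)\phi)(x):=e^{itS(x,g)}\phi(xg).$$
We always write $t=m+\kappa$ with $m\in\mb Z$ and $-\frac12<\kappa\leq\frac12$. The \emph{energy} of $\phi\in\mc V_m$ is $\mc E_t(\phi):=\|\nabla^{tH}\phi\|^2$.
\end{defi}

In $\pi_t$, the elements $W_1$ and $W_2$ act by the two components of $\nabla^{tH}$, and $\mc V_m$ is the subspace on which $k_\theta$ acts by $e^{i\kappa\theta}$. The operator $D_t=-d\pi_t(W_1^2+W_2^2)$ associated with $\mc E_t$ is essentially self-adjoint on $\mc V_m^c$, because $C_c^\infty(\mc X)$ is a dense invariant space of smooth vectors. The Casimir element $W_0^2-W_1^2-W_2^2$ acts on $\mc V_m$ by $D_t-\kappa^2$. From $[W_1,W_2]=-W_0$ we obtain
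\begin{equation}\label{bochner}
\mc E_t(\phi)=\|\partial_\pm^{tH}\phi\|^2\pm\kappa\|\phi\|^2,\qquad\text{whence}\qquad D_t\geq|\kappa|.
\end{equation}
For $|t|<\frac12$, the function
$$e_t:=e^{|t|H}/\|e^{|t|H}\|$$
is a smooth vector by Proposition \ref{propH}. By (\ref{leibniz}) and (\ref{bochner}), it satisfies $D_te_t=|t|e_t$.

\begin{lem}\label{lemreg}
Let $\phi\in\mc V_m^c$ be a unit vector with $\mc E_t(\phi)\leq\eps^2\leq1$. There is a $\tilde\phi\in\mc V_m^c$ such that $|\tilde\phi|\leq1$ and $|\nabla^{tH}\tilde\phi|\ll1$ everywhere, and
$$\|\tilde\phi-\phi\|+\big\|1-|\tilde\phi|\big\|+\|\nabla^{tH}\tilde\phi\|\ll\eps.$$
\end{lem}

\begin{proof}
We have $|\phi|\in\mc V_0$ and $|\nabla|\phi||\leq|\nabla^{tH}\phi|$ almost everywhere. As $\|\phi\|=1$, Theorem \ref{thGJ} gives $\|1-|\phi|\|\ll\eps$.

The map $\zeta\mapsto2\zeta/(1+|\zeta|^2)$ is smooth and $2$-Lipschitz, commutes with rotations, and fixes the unit circle pointwise. So $\phi^\flat=2\phi/(1+|\phi|^2)$ lies in $\mc V_m^c$ and satisfies $|\phi^\flat|\leq1$, $\|\phi^\flat-\phi\|\ll\eps$ and $\|\nabla^{tH}\phi^\flat\|\leq2\eps$. By (\ref{bochner}) we also have $|\kappa|\leq\eps^2$. Hence $\|d\pi_t(W_j)\phi^\flat\|\leq2\eps$ for $j=0,1,2$, and $\|\pi_t(g)\phi^\flat-\phi^\flat\|\ll\eps$ for $g$ in a fixed compact set.

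Fix a smooth compactly supported probability density $b$ on $\widetilde G_1$, invariant under conjugation by the $k_\theta$, and put $\tilde\phi=\pi_t(b)\phi^\flat$. Then $\tilde\phi\in\mc V_m^c$, $|\tilde\phi|\leq1$ and $\|\tilde\phi-\phi^\flat\|\ll\eps$. Finally $\nabla^{tH}_j\tilde\phi=\pi_t(b_j)\phi^\flat$, where $b_j$ is a derivative of $b$ and so has integral zero. This function is $O(1)$ pointwise and $O(\eps)$ in $L^2$.
\end{proof}

\subsection{Case where $t$ is small.}

\begin{prop}\label{propsmall}
There is an absolute constant $t_0\in(0,\frac3{32}]$ such that, for $|t|\leq t_0$, one has $D_t\geq2t_0$ on the orthogonal complement of $e_t$ in $\mc V_0$.
\end{prop}

\begin{proof}
Let $\phi,\phi'\in\mc V_0^c$ be unit vectors of energy at most $\eps^2\leq1$, and put $\psi=\tilde\phi\,\overline{\tilde\phi'}$. By (\ref{leibniz}) and Lemma \ref{lemreg}, both $\|\nabla\psi\|$ and $\|1-|\psi|\|$ are $O(\eps)$. Theorem \ref{thGJ} gives $|\int\psi|=1-O(\eps)$, and therefore $|\langle\phi,\phi'\rangle|=1-O(\eps)$. By density, two unit vectors of energy less than $2t_0$ cannot be orthogonal if $t_0$ is small enough. The vector $e_t$ has energy $|t|\leq t_0$.
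\end{proof}

\subsection{Case where $t$ is large.}

We now use the second factor of $G$. Let $W$ be the copy of $W_2$ in that factor, let $h_\tau=\exp(\tau W)$, and put
$$U_\tau(x):=\frac{H(xh_\tau)-H(x)}\tau.$$
Since $h_\tau$ commutes with $G_1$, we have $W_0U_\tau=0$ and $\Delta_1U_\tau=0$. We first show that $U_\tau$ is far from constant, uniformly in $F$. The symbols $\mb P$ and $\mb E$ refer to the probability measure of density $e_{t_0}^2$ on $\mc X$.

\begin{lem}\label{lemfluct}
There are absolute constants $p>0$ and $\tau_0\in(0,\frac14]$ such that, for $0<|\tau|\leq\tau_0$,
$$\mb P(U_\tau\geq\tfrac12)\geq p\qquad\text{and}\qquad\mb P(U_\tau\leq-\tfrac12)\geq p.$$
\end{lem}

\begin{proof}
The measure $\mb P$ is invariant under the rotations of the second factor. So the law of $WH$ is symmetric, and $\mb E(W^2H)=\frac12\mb E(\Delta_2H)=-\frac12$. Integration by parts gives $2t_0\,\mb E((WH)^2)=-\mb E(W^2H)$, so that
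$$\mb E\big((WH)^2\big)=\frac1{4t_0}\geq2.$$

Given $x$, let the second variable move while the others stay fixed, and use a unit disc coordinate $\zeta$ centred at $z_2$. Then $H-\ln(1-|\zeta|^2)$ is harmonic. Let $M(x)$ be the maximum of $H$ on the hyperbolic disc of radius $2$ about $z_2$. The exponential of a harmonic function is subharmonic, so $e^{2t_0M(x)}$ is at most an absolute constant times the mean of $e^{2t_0H}$ on the disc of radius $3$. Integrating over $\mc X$, we get $\int e^{2t_0M}\ll\int e^{2t_0H}$, that is $\mb E(e^{2t_0(M-H)})\ll1$. Thus $Z:=1+M-H\geq1$ satisfies $\mb E(Z^4)\ll1$.

For a suitable absolute constant $C$, the function $M(x)+C-H+\ln(1-|\zeta|^2)$ is positive and harmonic on the disc of radius $2$. By Harnack's inequality, its first and second derivatives are $O(Z(x))$ on the disc of radius $1$. Hence
$$|WH|\ll Z,\qquad|U_\tau-WH|\ll|\tau|Z\quad(|\tau|\leq1).$$
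The Cauchy--Schwarz inequality now gives
$$\mb P(|WH|\geq1)\geq\frac{\big(\mb E((WH)^2)-1\big)^2}{\mb E((WH)^4)}\gg1,$$
and the two signs are equally likely. On the other hand, Markov's inequality gives $\mb P(|U_\tau-WH|\geq\frac12)\ll|\tau|$. It remains to take $\tau_0$ small.
\end{proof}

\begin{theo}[Uniform spectral gap]\label{thgap}
There is an absolute constant $\lambda_0\in(0,t_0]$ such that, for every totally real field $F\neq\mb Q$, the inequality $D_t-\kappa^2\geq\lambda_0$ holds
\begin{enumerate}
\item on the orthogonal complement of $e_t$ in $\mc V_0$, if $|t|\leq t_0$;
\item on the whole of $\mc V_m$, if $|t|>t_0$.
\end{enumerate}
\end{theo}

\begin{proof}
By (\ref{bochner}) we have $D_t\geq2\kappa^2$, so $D_t-\kappa^2\geq\frac12D_t$. The first assertion then follows from Proposition \ref{propsmall}. For the second, let $|t|>t_0$, and let $\phi\in\mc V_m^c$ be a unit vector with $\mc E_t(\phi)\leq\eps^2\leq1$. We must show that $\eps\gg1$.

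Put $t_1=t_0\tau_0$, $\tau=t_1/t$ and $U=U_\tau$. Note that $|\tau|\leq\tau_0$. Consider
$$\psi(x):=\tilde\phi(xh_\tau)\,\overline{\tilde\phi(x)}.$$
This function lies in $\mc V_0^c$, and $tH(xh_\tau)-tH(x)=t_1U(x)$. By (\ref{leibniz}) and Lemma \ref{lemreg}, the functions $\nabla^{t_1U}\psi$ and $1-|\psi|$ are $O(1)$ pointwise and $O(\eps)$ in $L^2$. Therefore
\begin{equation}\label{L4}
\|\nabla^{t_1U}\psi\|_{L^4}+\big\|1-|\psi|\big\|_{L^4}\ll\eps^{1/2}.
\end{equation}
The large parameter $t$ has disappeared. We shall use $\psi$ to construct a vector of almost minimal energy for $\pi_{t_0}$, and compare it with $e_{t_0}$.

Let $V=t_0H-t_1U$, so that $\Delta_1V=-t_0$. Translation by $h_\tau$ changes $Y$ by at most $2|\tau|Y$. So (\ref{cusp}) gives $|U|\leq2\alpha_\xi Y+O_F(1)$ in the cusp $\xi$. As $t_1\leq t_0/4$, it follows that
$$V\leq-\tfrac12t_0\alpha_\xi Y+t_0\ln Y+O_F(1).$$
Hence $f:=e^V/\|e^V\|$ is rapidly decreasing, together with its derivatives. Integration by parts gives
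$$\|\nabla(f^2)\|^2=\int\nabla(f^4)\cdot\nabla V=t_0\int f^4.$$
Theorem \ref{thGJ}, applied to $f^2$, then shows that $\int f^4-1\leq\frac{16}3t_0\int f^4\leq\frac12\int f^4$. Thus $\int f^4\leq2$.

Since $t_0H=V+t_1U$, the rules (\ref{leibniz}) give $\partial_+^{t_0H}(\psi f)=f\,\partial_+^{t_1U}\psi$. By (\ref{L4}) and H\"older's inequality, this has norm $O(\eps^{1/2})$. Write $\psi f=\zeta e_{t_0}+\psi^\perp$, with $\zeta\in\mb C$ and $\psi^\perp$ orthogonal to $e_{t_0}$. The operator $\partial_+^{t_0H}$ kills $e_{t_0}$, so (\ref{bochner}) and Proposition \ref{propsmall} yield
$$t_0\|\psi^\perp\|^2\leq\mc E_{t_0}(\psi^\perp)-t_0\|\psi^\perp\|^2=\|\partial_+^{t_0H}(\psi f)\|^2\ll\eps.$$
Taking absolute values and using (\ref{L4}) again, we get $\|f-|\zeta|e_{t_0}\|\ll\eps^{1/2}$. Both $f$ and $e_{t_0}$ are unit vectors, so
$$\|f-e_{t_0}\|^2\ll\eps.$$

On the other hand, $f=c_0e^{-t_1U}e_{t_0}$ for some constant $c_0>0$. Restrict to the event $U\leq-\frac12$ if $c_0\geq1$, and to the event $U\geq\frac12$ otherwise. Lemma \ref{lemfluct} then gives
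$$\|f-e_{t_0}\|^2=\mb E\big((c_0e^{-t_1U}-1)^2\big)\geq p\,(1-e^{-t_1/2})^2.$$
The last two inequalities show that $\eps\gg1$.
\end{proof}

\section{Distribution of the special values and order of vanishing.}

Implied constants may again depend on $F$. The Haar measure on each factor of $G$ is the product of the hyperbolic area and the probability measure on rotations. On $(0,2\pi)^{n-1}$ we use the measure
$$d\varpi:=\prod_{k=2}^n\frac2\pi\sin^2(\theta_k/2)\,d\theta_k,$$
whose total mass is $2^{n-1}$.

\subsection{Selberg's transform in real weight.}

Let $J$ be a real, even, smooth function with compact support on $\mb R$. Write $J(u)=Q(4\sinh^2\frac u2)$ and $\widehat J(s)=\int_{\mb R}J(u)e^{(s-1/2)u}du$. For $g=k_\theta a_rk_{\theta'}\in\widetilde G_1$, with $r\geq0$ and $v=4\sinh^2\frac r2$, put
\begin{equation}\label{inversion}
\mc K_J(g):=-\frac{e^{-i\kappa(\theta+\theta')}}\pi\int_{\mb R}Q'(v+y^2)\left(\frac{\sqrt{v+4+y^2}-y}{\sqrt{v+4+y^2}+y}\right)^{\kappa}dy.
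\end{equation}
This is a smooth function, since $v$ and $\theta+\theta'$ are smooth on $\widetilde G_1$. The product $\mc K_J(g)\pi_t(g)$ depends only on the image of $g$ in $G_1$, so we can define
$$\pi_t[J]:=\int_{G_1}\mc K_J(g)\pi_t(g)\,dg.$$
Formula (\ref{inversion}) is the inversion formula for Selberg's transform in weight $2\kappa$. We use its two standard properties ([He, vol.~1, Ch.~4 and vol.~2, Ch.~9]).

\begin{theo}[Selberg]\label{thSel}~
\begin{enumerate}
\item The operator $\pi_t[J]$ vanishes on $\mc V_m^\perp$. On $\mc V_m$, it is obtained by applying the function $s(1-s)\mapsto\widehat J(s)$ to the Casimir operator $D_t-\kappa^2$.
\item For $\ell,\ell_0>0$,
$$\int_{\langle a_{\ell_0}\rangle\bs G_1}\mc K_J(g^{-1}a_\ell g)\,dg=\frac{\ell_0\,J(\ell)}{2\sinh(\ell/2)}.$$
\end{enumerate}
\end{theo}

The first assertion is usually stated for eigenfunctions of the Casimir operator. The form above follows by decomposing $\pi_t$ into irreducible representations and applying that statement to their matrix coefficients.

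\subsection{A twisted prime geodesic theorem.}

Let $T$ and $\Lambda$ be large. A pair $(f,\varphi)$ of smooth functions with values in $[0,1]$ is called \emph{admissible} if $f$ is supported in $[T-1,T+1]$, if $\varphi$ is supported in $[\Lambda^{-1},2\pi-\Lambda^{-1}]^{n-1}$, and if their derivatives of order $j$ are $O_j(\Lambda^j)$.

\begin{theo}\label{thPGT}
There is an absolute constant $c\in(0,\frac14)$ with the following property. Let $\Lambda=e^{2cT/n}$. For every admissible pair $(f,\varphi)$ and every $t\in[-\Lambda,\Lambda]$,
$$
\sum_{[A]}\ell_0(A)f(\ell(A))\,\varphi(\theta(A))\,e^{itP(A)}=\varpi(\varphi)\int f(u)e^{(1-|t|)u}du+O(e^T/\Lambda).
$$
\end{theo}

\begin{proof}
Put $\eps=\Lambda^{-6}$. Fix a smooth function $\chi_0:\mb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We need three auxiliary functions.
\begin{itemize}
\item Let $J=J_0*J_1$. Here $J_1(u)=2\sinh(|u|/2)f(|u|)$, and $J_0$ is the multiple of $\chi_0(8\eps^{-2}\sinh^2\frac u2)$ with integral $1$; it is supported in $[-\eps,\eps]$.
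\item Let $\chi=\chi_0(\eps H)$. It is supported in $\{w\ll1/\eps\}$, and $1-\chi\ll\eps w$.
\item Let $b$ be a smooth probability density on $\mc H^{n-1}$, supported within distance $\eps$ of $(i,\dots,i)$, whose derivatives of order $j$ are $O_j(\eps^{-2n-j})$. If every component of $h\in G'$ is elliptic, with fixed point $z'$ and angles $\theta$, put $q(h)=b(z')\varphi(\theta)$. Otherwise put $q(h)=0$.
\end{itemize}
Then $q\in C_c^\infty(G')$. In the coordinates $(z',\theta)$ the Haar measure is $dz'\,d\varpi(\theta)$, by Weyl's integration formula, so $\int q=\varpi(\varphi)$. Let $R(q)\phi(x)=\int_{G'}q(h)\phi(xh)\,dh$, and let
$$\mc B:=\pi_t[J_0]\,R(q)\,\chi.$$
We compute the trace of $\pi_t[J_1]\mc B=\pi_t[J]R(q)\chi$ in two ways.

\smallskip
\emph{i) The trace norm of $\mc B$.} Writing $x=(x_1,x')$ and $y=(y_1,y')$ in $G_1\times G'$, the kernel of $\mc B$ is
$$\chi(y)\sum_{A\in\Gamma}\mc K_{J_0}(x_1^{-1}A_1y_1)\,e^{itS(x,\,x_1^{-1}A_1y_1)}\,q(x'^{-1}A'y').$$
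It is supported where $w(x),w(y)\ll1/\eps$. There the injectivity radius is $\gg\eps$, so the sum has $O(\eps^{-3n})$ terms. Each derivative of a factor costs at most an absolute power of $1/\eps$. For $\mc K_{J_0}$ this follows from (\ref{inversion}), and for $\chi$ and $S$ from Proposition \ref{propH}. For $q$ it holds because $\sin(\theta_k/2)\gg1/\Lambda$ on its support. The derivatives of order $j$ of the kernel are therefore $O_j(\eps^{-C_1(n+j)})$, with $C_1$ absolute.

In each variable, take a partition of unity subordinate to $O(\eps^{-3n})$ coordinate balls of radius $\asymp\eps$, and expand each piece of the kernel in a Fourier series. Using $6n+1$ derivatives, we obtain an absolutely convergent sum of operators of rank one. Hence $\mc B$ is of trace class, with trace norm $O(\eps^{-Cn})$ for an absolute constant $C$.

\smallskip
\emph{ii) The spectral side.} If $s(1-s)\geq\lambda_0$, then $|\Reel s-\frac12|\leq\frac12-\lambda_0$, and so $\widehat J_1(s)\ll e^{(1-\lambda_0)T}$. By Theorems \ref{thgap} and \ref{thSel}, up to an operator of norm $O(e^{(1-\lambda_0)T})$, the operator $\pi_t[J_1]$ is zero if $|t|>t_0$, and is $\widehat J_1(1-|t|)$ times the projection on $e_t$ if $|t|\leq t_0$. The discrepancy contributes $O(\Lambda^{6Cn}e^{(1-\lambda_0)T})$ to the trace. This is $O(e^T/\Lambda)$ once we choose
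$$c=\frac{\lambda_0}{12C+2}.$$

For $|t|\leq t_0$, Proposition \ref{propH} shows that $e_t$ and its first derivatives are bounded uniformly in $t$. Every $h$ in the support of $q$ moves $(i,\dots,i)$ by $O(\eps)$, and $\{\chi\neq1\}$ has measure $O(\eps)$. Hence
$$\langle\mc Be_t,e_t\rangle=\widehat J_0(1-|t|)\,\langle R(q)\chi e_t,e_t\rangle=\varpi(\varphi)+O(\eps).$$
Moreover $\widehat J_1(1-|t|)=\int f(u)e^{(1-|t|)u}du+O(e^{T/2})$. We conclude that
\begin{equation}\label{spectral}
\Tr(\pi_t[J_1]\mc B)=\varpi(\varphi)\int f(u)e^{(1-|t|)u}du+O(e^T/\Lambda).
\end{equation}
This remains true for $|t|>t_0$, where the main term is itself $O(e^T/\Lambda)$.

\smallskip
\emph{iii) The geometric side.} The kernel of $\pi_t[J]R(q)\chi$ is smooth and compactly supported, so the trace is its integral along the diagonal. This is the sum, over the conjugacy classes of elements $A\in\Gamma$, of the integrals
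\begin{equation}\label{orbital}
\int_{\Gamma_A\bs G}\chi(x)\,e^{itS(x,\,x_1^{-1}A_1x_1)}\,\mc K_J(x_1^{-1}A_1x_1)\,q(x'^{-1}A'x')\,dx,
\end{equation}
where $\Gamma_A$ is the centraliser of $A$. Only classes with $A_2,\dots,A_n$ elliptic contribute. For these $\tr A\neq\pm2$, so $A_1$ is elliptic or hyperbolic. We also have
\begin{equation}\label{orbq}
\int_{G'}q(x'^{-1}A'x')\,dx'=\varphi(\theta(A)).
\end{equation}

The function $J$ is supported in $||u|-T|\leq2$, and $J'\ll\Lambda e^{T/2}$. In (\ref{inversion}) we therefore have $Q'\ll\Lambda e^{-T/2}$ and $y\ll e^{T/2}$, while the fraction and its inverse are $O(e^{T-r})$. Since $|\kappa|\leq\frac12$, this gives
\begin{equation}\label{kbound}
\mc K_J(k_\theta a_rk_{\theta'})\ll\Lambda e^{(T-r)/2},
\end{equation}
and $\mc K_J$ vanishes for $r>T+2$.

There are finitely many classes with $A_1$ elliptic. A point at distance $\rho$ from the fixed point of $A_1$ is displaced by $r\geq2\rho-O(1)$. By (\ref{orbq}) and (\ref{kbound}), these classes contribute $O(\Lambda Te^{T/2})$, which is $O(e^T/\Lambda)$.

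Now let $A$ be quasi-elliptic, and lift $A_1$ to the conjugate of $a_\ell$ in $\widetilde G_1$. Suppose first that $x'\cdot(i,\dots,i)=\omega_c$. The closed form defining $S$ is then invariant under left translation by $A_1$ on $G_1\times\{x'\}$. So its integral $S(x,x_1^{-1}A_1x_1)$ from $x_1$ to $A_1x_1$ does not depend on $x_1$. Evaluating it at the first component of $x_A$, we find that it equals $P(A)$.

For a general $x$ in the support of the integrand in (\ref{orbital}), the point $x'\cdot(i,\dots,i)$ is within $\eps$ of $\omega_c$. Let $\rho$ be the distance from $z_1=x_1\cdot i$ to the axis of $A_1$. The segment from $z_1$ to $A_1z_1$ stays within distance $\rho$ of the axis, so $w\ll e^\rho w(A)$ along it. Its length $r\leq T+2$ satisfies $\sinh\frac r2=\cosh\rho\,\sinh\frac\ell2$. Thus $\ell\leq T+2$ and $r\geq\ell+2\rho-O(1)$. The derivatives of $W_1H$ are $O(w)$, so (\ref{cocycle}) gives
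$$S(x,x_1^{-1}A_1x_1)=P(A)+O\big(\eps Te^\rho w(A)\big).$$
Using $1-\chi\ll\eps w$ and $\min(1,y)\leq y^{1/2}$, we deduce that
$$\chi(x)\,e^{itS(x,\,x_1^{-1}A_1x_1)}=e^{itP(A)}+O\big((\Lambda\eps Te^\rho w(A))^{1/2}\big).$$

Insert this in (\ref{orbital}), with $(\langle A_{0,1}\rangle\bs G_1)\times G'$ as fundamental domain. By (\ref{orbq}) and Theorem \ref{thSel}, the main term contributes
\begin{equation}\label{geomain}
\frac{\ell_0(A)J(\ell)}{2\sinh(\ell/2)}\,\varphi(\theta(A))\,e^{itP(A)}.
\end{equation}
The area element at distance $\rho$ from the axis is $\cosh\rho\,d\rho\,du$. By (\ref{kbound}), the error term contributes
\begin{align*}
&\ll T\Lambda\big(\Lambda\eps Tw(A)\big)^{1/2}\int_0^{(T-\ell)/2+O(1)}e^{(T-\ell)/2}e^{\rho/2}\,d\rho\\
&\ll(T/\Lambda)^{3/2}\,w(A)^{1/2}e^{3(T-\ell)/4}.
\end{align*}
Group the classes according to the integer part of $\ell$ and apply Lemma \ref{lemcount}. The total error is $O(T^{n+3/2}\Lambda^{-3/2}e^T)=O(e^T/\Lambda)$.

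Finally, $J-J_1\ll\eps\Lambda e^{T/2}$, and this difference is supported in $||u|-T|\leq2$. By Lemma \ref{lemcount} again, replacing $J$ by $J_1$ in (\ref{geomain}) costs $O(\eps\Lambda T^{n+1}e^T)$ in total. The trace therefore equals the sum in the statement, up to $O(e^T/\Lambda)$. Comparison with (\ref{spectral}) ends the proof.
\end{proof}

\subsection{The law of $\Psi(A)$.}

For an interval $I\subset\mb R$ and a product of intervals $\Theta\subset(0,2\pi)^{n-1}$, let $\Pi(X;I,\Theta)$ be the number of primitive quasi-elliptic conjugacy classes of $\Gamma$ such that
$$N(A)\leq X,\qquad\frac{L_A^{(n-1)}(0)}{(n-1)!}\in I,\qquad\theta(A)\in\Theta.$$
The interval $I$ may be unbounded, or reduced to a point.

\begin{theo}\label{thlaw}
There is an absolute constant $c>0$ such that, for every totally real field $F$ of degree $n\geq2$ and every $X\geq2$,
$$
\Pi(X;I,\Theta)=\varpi(\Theta)\,\frac{\sigma_F}\pi\int_2^X\!\!\int_I\frac{dy\,dx}{y^2+\sigma_F^2\ln^2x}+O_F\big(X^{1-c/n}\big),
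$$
where $\sigma_F=2^{n-2}R_F/\pi$. The estimate is uniform in $I$ and $\Theta$.
\end{theo}

\begin{proof}
Let $c$ and $\Lambda$ be as in Theorem \ref{thPGT}, with $T$ large. Let $\mc C_u$ be the Cauchy law of density $u/(\pi(y^2+u^2))$, whose Fourier transform is $e^{-u|t|}$. For an admissible pair $(f,\varphi)$, consider the positive measures
$$
\mu_1=\sum_{[A]}\ell_0(A)f(\ell(A))\varphi(\theta(A))\,\delta_{P(A)},\qquad
\mu_2=\varpi(\varphi)\int f(u)e^u\,\mc C_u\,du.
$$
By Theorem \ref{thPGT}, their Fourier transforms differ by $O(e^T/\Lambda)$ on $[-\Lambda,\Lambda]$. The density of $\mu_2$ is $O(e^T)$. We claim that, for every interval $I$,
\begin{equation}\label{interval}
\mu_1(I)=\mu_2(I)+O(Te^T/\Lambda).
\end{equation}
Since $P(A)\ll\ell(A)w(A)$, Lemma \ref{lemcount} shows that $\mu_1$ is supported in $[-e^{3T},e^{3T}]$. The complement of this segment has $\mu_2$-measure $O(1)$, so we may assume that it contains $I$. Let $B^-\leq\mathbf1_I\leq B^+$ be the Beurling--Selberg functions ([Vaa]). They are integrable, their Fourier transforms are supported in $[-\Lambda,\Lambda]$, and $\int(B^+-B^-)\ll1/\Lambda$. These transforms are $O(\min(|I|,1/|t|)+1/\Lambda)$, and so have $L^1$ norm $O(T)$. By Fourier inversion,
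$$\mu_1(B^\pm)=\mu_2(B^\pm)+O(Te^T/\Lambda)=\mu_2(I)+O(Te^T/\Lambda),$$
which proves (\ref{interval}).

Next we remove the smoothing. Let $\Theta'=\Theta\cap[2/\Lambda,2\pi-2/\Lambda]^{n-1}$. By Lemma \ref{lemcount}, the classes with $\ell(A)\leq T$ and $\theta(A)\in\Theta\setminus\Theta'$ number $O(T^ne^T/\Lambda)$. The indicator functions of $(T-\frac12,T]$ and $\Theta'$ can be bounded above and below by admissible pairs which differ from them only on sets of measure $O(1/\Lambda)$. By positivity, (\ref{interval}) gives
$$
\sum_{\substack{T-1/2<\ell(A)\leq T\\ \theta(A)\in\Theta,\ P(A)\in I}}\ell_0(A)=\varpi(\Theta)\int_{T-1/2}^Te^u\,\mc C_u(I)\,du+O\big(T^{n+1}e^{(1-2c/n)T}\big).
$$
Add these estimates for $T,\,T-\frac12,\,T-1,\dots$. By Lemma \ref{lemcount}, the imprimitive classes contribute $O(T^{n+1}e^{T/2})$. After partial summation, the number of primitive classes with $\ell(A)\leq T$, $\theta(A)\in\Theta$ and $P(A)\in I$ is found to be
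$$\varpi(\Theta)\int_{\ln2}^Te^u\,\mc C_u(I)\,\frac{du}u+O\big(e^{(1-c/n)T}\big).$$
It remains to take $T=\ln X$, to substitute $x=e^u$, and to replace $I$ by $\sigma_F^{-1}I$ in accordance with Proposition \ref{propperiod}.
\end{proof}

Taking $\Theta=(0,2\pi)^{n-1}$, and for $I$ either $\mb R$ or a point, we obtain the announced statement on the order of vanishing.

\begin{cor}\label{cororder}
The number of primitive quasi-elliptic classes of norm at most $X$ is asymptotic to $2^{n-1}X/\ln X$. For all but $O_F(X^{1-c/n})$ of them, $L_A$ has a zero of order exactly $n-1$ at $s=0$. More generally, $\Psi$ takes any given value on $O_F(X^{1-c/n})$ of these classes, uniformly in that value.
\end{cor}

Long and short intervals give the following two statements.

\begin{cor}~
\begin{enumerate}
\item Over the primitive classes of norm at most $X$, the quantity $\Psi(A)/(\sigma_F\ln X)$ converges in law, as $X\to\infty$, to the Cauchy distribution $dy/(\pi(1+y^2))$. It is asymptotically independent of $\theta(A)$.
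\item If $I$ stays in a fixed bounded set and $|I|\geq X^{-c/(2n)}$, then the number of these classes with $\Psi(A)\in I$ is asymptotic to
$$\frac{2\,|I|}{R_F}\,\frac X{\ln^2X}.$$
In particular, the values $L_A^{(n-1)}(0)$ are dense in $\mb R$.
\end{enumerate}
\end{cor}

\subsection{Examples of exceptional classes.}

The exceptions in Corollary \ref{cororder} cannot be removed in general.

\begin{prop}\label{propex}
Suppose that $F$ has a unit $u$ with $u_1<0$ and $u_k>0$ for $k\geq2$. For large $X$, there are $\gg X^{1/4}/\ln X$ primitive quasi-elliptic classes of norm at most $X$ for which $L_A$ is identically zero.
\end{prop}

\begin{proof}
Let $b\in\mc O_F$ satisfy $b_1>0$ and $b_k^2<4u_k$ for $k\geq2$. The matrix
$$A=u^{-1}\begin{pmatrix}b&-u\\1&0\end{pmatrix}^2$$
has determinant $1$ and trace $b^2/u-2$. It is quasi-elliptic, and $N(A)\asymp b_1^4$. Its fixed point satisfies $\omega^2-b\omega+u=0$, so multiplication by $\omega$ permutes $\mc M_\omega/U_A$. This permutation preserves $|N_{K/\mb Q}(\beta)|$ and changes the sign of $\beta_+\beta_-$. Hence $L_A=0$.

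By the counting form of Minkowski's theorem, there are $\gg X^{1/4}$ such $b$ with $N(A)\leq X$, and they give distinct norms. A primitive class has $O(\ln X)$ powers of norm at most $X$, and $L_{A_0^j}=jL_{A_0}$. The bound follows.
\end{proof}

The hypothesis holds for every real quadratic field with a unit of norm $-1$, such as $\mb Q(\sqrt2)$ or $\mb Q(\sqrt5)$. For these fields, the number of classes with $L_A'(0)=0$ therefore lies between two positive powers of $X$ with exponents less than $1$.

\section{Relation with Stark's conjecture.}

When $n=2$, the field $K$ has exactly one complex place. For the classes studied in [Ch, \S3.3], Stark's conjecture predicts that $\Psi(A)$ is a rational multiple of the logarithm of the modulus of a unit in an abelian extension of $K$. Charollois and Darmon [C-D] have proposed a formula for the argument of this unit. Our results describe the numbers $\Psi(A)$ without appeal to these conjectures, and they say nothing about the algebraicity of $e^{\Psi(A)}$.

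In view of Proposition \ref{propex}, the best statement one could hope for, when $n\geq2$, is that $\Psi(A)$ vanishes only if $L_A$ is identically zero. We have not proved this. The number $\Psi(A)$ is a linear combination of leading terms of several Hecke $L$-functions, and excluding every accidental cancellation seems to require linear independence results of the kind that Stark's conjecture and transcendence theory would supply. Corollary \ref{cororder} shows unconditionally that such cancellations affect at most $O_F(X^{1-c/n})$ classes. The constant $c$ given by the proof is small, and we do not know the true exponent.

\end{document}
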